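\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the Automatic Fredholmness of Band-Dominated Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seidel proved that a semi-Fredholm band-dominated operator on $l^p(\Zb,X)$ is Fredholm
whenever $\dim X<\infty$ and $p\in\{0\}\cup[1,\infty]$. We give a short proof of this
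theorem in its full generality. It consists of solving an underdetermined finite linear
system, one norm estimate, and a passage to the limit, followed by duality. No
perturbation theory is needed, and the argument covers quasi-banded operators as well.
\end{abstract}

\section{Introduction}
Can a band-dominated operator on the integers be semi-Fredholm without being Fredholm?
Seidel \cite[Theorem 4.3]{Semi} showed that it cannot, provided its matrix entries act on
a finite-dimensional space. He used this to characterize Fredholmness by the one-sided
invertibility of limit operators \cite[Theorem 5.7]{Semi}. Our purpose is to give an
elementary proof of the first of these results.

Let $X$ be a Banach space. We write $\Xb=l^p(\Zb,X)$ for the usual space of $p$-summable
($1\leq p<\infty$), bounded ($p=\infty$) or null ($p=0$) sequences $x=(x(i))_{i\in\Zb}$
in $X$, the last two with the supremum norm. A \emph{band operator} of width at most $w$
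acts by
\[(Bx)(i)=\sum_{|i-j|\leq w}b_{ij}\,x(j),\]
where the $b_{ij}$ are uniformly bounded linear operators on $X$. Norm limits of band
operators are called \emph{band-dominated}, and they form the set $\BDO(\Xb)$. See
\cite{LimOps} for their general theory.

The proof in \cite{Semi} compares lower approximation numbers with Bernstein and Mityagin
numbers. It also draws on two results of the $\Pc$-theory surveyed in \cite{Survey}: a
description of non-Fredholm operators by $\Pc$-compact projections, and the transfer of
Fredholmness between $l^\infty$ and $l^0$.

The only other proof we know is due to de Dios Pont, Gr\"ochenig, Liehr, Shafkulovska and
Taylor \cite[Proposition 3.2 and Theorem 3.3]{Gabor}. It treats the special case of
surjective operators on $l^1(\Zb)$ with polynomial off-diagonal decay. They bound the
kernel of a surjective band operator by counting dimensions, construct a bounded right
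inverse of the given operator, and carry the bound over from a band truncation by a Neumann
series. Their construction of the right inverse is particular to $l^1$. To follow the same
plan in general, one would appeal instead to the stability theorem for the possibly
infinite index of semi-Fredholm operators \cite[Chapter IV, \S5]{Kato}.

We avoid the perturbation step altogether. Suppose that $A$ has closed range and
finite-dimensional kernel, and let $Y\subset\Xb$ be a subspace of sufficiently large finite
dimension. We regard \emph{both} $x$ and $y\in Y$ as unknowns in the equation $Ax=y$. Its
rectangular finite sections have more unknowns than equations, and their nontrivial
solutions accumulate at a solution with $y\neq0$. So every such $Y$ meets the range of $A$
nontrivially, which bounds the cokernel.

Two ingredients are borrowed. Counting dimensions in rectangular finite sections is common
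to \cite{Semi} and \cite{Gabor}. Obtaining solutions as entrywise limits of bounded
approximate solutions is a standard device, used in particular in the work on Favard's
condition, see \cite{Favard} and \cite[Section 5]{Semi}. What we add is the variable
right-hand side, which allows the count to be applied to $A$ itself.

Section \ref{SAux} recalls the textbook facts that we use and checks three elementary
properties of band-dominated operators. Section \ref{SMain} contains the proof.

\section{Some auxiliary facts}\label{SAux}

\subparagraph{Semi-Fredholm operators}
Let $A$ be a bounded operator on a Banach space, with closed range $\im A$. We write
$A\in\Phi_+$ if $\dim\ker A<\infty$, and $A\in\Phi_-$ if $\dim\coker A<\infty$. The
operator is \emph{semi-Fredholm} if at least one of these conditions holds, and
\emph{Fredholm} if both do. Besides the open mapping theorem we need only the usual
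consequence of the closed range theorem \cite[Chapter IV, \S5]{Kato}: for every bounded
operator $A$,
\begin{equation}\label{EDual}
A\in\Phi_+\iff A^*\in\Phi_-,\qquad A\in\Phi_-\iff A^*\in\Phi_+.
\end{equation}

\subparagraph{Band-dominated operators}
Let $d:=\dim X<\infty$. For $n\in\Nb$, let $P_n$ be the projection on $\Xb$ which replaces
the entries $x(i)$ with $|i|>n$ by zero, and put $Q_n:=I-P_n$. Both have norm at most one,
and $\dim\im P_n=(2n+1)d$. For $p\neq\infty$ we identify $\Xb^*$ with $l^q(\Zb,X^*)$, where
$q\in[1,\infty]$ is the conjugate exponent, and $q=1$ if $p=0$.

\begin{lem}\label{LBDO}
Let $p\in\{0\}\cup[1,\infty]$ and $A\in\BDO(\Xb)$.
\begin{enumerate}
\item[(a)] For each $\epsilon>0$ there is an $l\in\Nb$ with $\|Q_{n+l}AP_n\|\leq\epsilon$
for all $n$.
\item[(b)] If a bounded sequence $(x_n)\subset\Xb$ converges entrywise to $x\in\Xb$, then
$Ax_n\to Ax$ entrywise.
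\item[(c)] If $p\neq\infty$, taking adjoints maps $\BDO(\Xb)$ onto $\BDO(\Xb^*)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a band operator $B$ with $\|A-B\|\leq\epsilon$, of width at most $l$. Then
$Q_{n+l}BP_n=0$, which gives (a). Each entry of $B(x_n-x)$ involves only finitely many
entries of $x_n-x$, so it tends to zero. Since
$\|(A-B)(x_n-x)\|\leq\epsilon\sup_j\|x_j-x\|$ and $\epsilon$ is arbitrary, (b) follows.
Finally, taking adjoints is a linear isometry which replaces a band matrix $(b_{ij})$ by
$(b_{ji}^*)$. As $\dim X<\infty$, it maps the band operators on $\Xb$ onto those on
$\Xb^*$. By completeness it also maps closure onto closure.
\end{proof}

\section{Semi-Fredholm implies Fredholm}\label{SMain}
We first illustrate, by a variant of \cite[Example 4.2]{Semi}, why the dimension of $X$ has
to enter the argument.

\begin{ex}\label{EGap}
Define $(Sx)(i):=x(i-w)$ for $i\geq w$, $(Sx)(i):=x(i+w)$ for $i<-w$, and $(Sx)(i):=0$
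otherwise, where $w\in\Nb$. Then $S$ is an isometric band operator of width $w$ whose
cokernel is isomorphic to $X^{2w}$. It always belongs to $\Phi_+$, but it is Fredholm only
if $\dim X<\infty$.
\end{ex}

All of the work is contained in the following proposition.

\begin{prop}\label{PMain}
Let $1\leq p\leq\infty$ and $d=\dim X<\infty$. If $A\in\BDO(\Xb)$ belongs to $\Phi_+$, then
$A$ is Fredholm.
\end{prop}
\begin{proof}
Put $k:=\dim\ker A$ and let $M$ be a closed complement of $\ker A$. By the open mapping
theorem there is an $\epsilon>0$ with $\|Ax\|\geq2\epsilon\|x\|$ for all $x\in M$. Take $l$
from Lemma \ref{LBDO}(a). We show that every subspace $Y\subset\Xb$ of dimension $k+2ld+1$
contains a nonzero element of $\im A$. This means that
\begin{equation}\label{EBound}
\dim\coker A\leq k+2ld.
\end{equation}

For every $n$ we have
\[\dim(M\cap\im P_n)+\dim Y\geq(2n+1)d-k+(k+2ld+1)>\dim\im P_{n+l}.\]
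Hence there are $x_n\in M\cap\im P_n$ and $y_n\in Y$, not both zero, with
\begin{equation}\label{ESection}
P_{n+l}Ax_n=P_{n+l}y_n.
\end{equation}
They satisfy
\[2\epsilon\|x_n\|\leq\|Ax_n\|\leq\|P_{n+l}y_n\|+\|Q_{n+l}AP_nx_n\|
\leq\|y_n\|+\epsilon\|x_n\|,\]
that is, $\epsilon\|x_n\|\leq\|y_n\|$. Thus $y_n\neq0$, and after scaling the pair we have
$\|y_n\|=1$ and $\|x_n\|\leq1/\epsilon$.

Since $Y$ and $X$ are finite-dimensional, there is a (diagonal) subsequence along which
$y_n$ converges in norm to a unit vector $y\in Y$, and $x_n$ converges entrywise to some
$x:\Zb\to X$. We have $\|P_mx\|\leq1/\epsilon$ for all $m$, so $x\in\Xb$ because $p\neq0$.
By Lemma \ref{LBDO}(b) we may pass to the limit in each entry of \eqref{ESection}, and we
obtain $Ax=y$.
\end{proof}

\begin{thm}[Seidel {\cite[Theorem 4.3]{Semi}}]\label{TMain}
Let $p\in\{0\}\cup[1,\infty]$ and $\dim X<\infty$. Then every semi-Fredholm operator
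$A\in\BDO(l^p(\Zb,X))$ is Fredholm.
\end{thm}
\begin{proof}
Proposition \ref{PMain} covers $A\in\Phi_+$ with $p\neq0$. In the remaining cases, Lemma
\ref{LBDO}(c) provides a band-dominated operator $B$ as follows.
\begin{itemize}
\item If $A\in\Phi_-$ and $p\neq\infty$, take $B:=A^*$ on $l^q(\Zb,X^*)$.
\item If $A\in\Phi_-$ and $p=\infty$, take $B$ on $l^1(\Zb,X^*)$ with $B^*=A$.
\item If $A\in\Phi_+$ and $p=0$, take $B:=A^{**}$ on $l^\infty(\Zb,X)$.
\end{itemize}
Each time $B\in\Phi_+$ by \eqref{EDual}, and the exponent lies in $[1,\infty]$. So $B$ is
Fredholm by Proposition \ref{PMain}, and $A$ is Fredholm by \eqref{EDual}.
\end{proof}

The proof is now complete. We close with two remarks on its scope.

\begin{rem}
For a band operator of width $w$ one can take $l=w$, and Example \ref{EGap} shows that
\eqref{EBound} is then sharp. The geometry of $\Zb$ enters only through the fact that
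$\dim\im P_{n+l}-\dim\im P_n=2ld$ stays bounded as $n\to\infty$. This fails on $\Zb^N$ for
$N>1$, where the theorem is indeed false \cite[Example 4.1]{Semi}.
\end{rem}

\begin{rem}
As observed in \cite[Remark 4.4]{Semi}, the theorem extends to \emph{quasi-banded}
operators, i.e.\ bounded operators $A$ on $\Xb$ for which
\[\delta_l(A):=\sup_{n}\max\{\|Q_{n+l}AP_n\|,\|P_nAQ_{n+l}\|\}\to0
\quad\text{as }l\to\infty.\]
Our proof applies to them unchanged, once we check the parts of Lemma \ref{LBDO} that were
used. Property (a) holds by definition, and (b) follows from
\[\|P_mA(x_n-x)\|\leq\|A\|\,\|P_{m+l}(x_n-x)\|+\delta_l(A)\sup_j\|x_j-x\|\]
by letting first $n\to\infty$ and then $l\to\infty$. For $p\neq\infty$ we have
$\delta_l(A^*)=\delta_l(A)$, so adjoints are quasi-banded.

It remains to find a preadjoint for $p=\infty$. View $l^1:=l^1(\Zb,X^*)$ as a closed
subspace of $\Xb^*$. If $f\in l^1$ is supported in $\{-m,\ldots,m\}$, then the functional
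$f\circ A$ lies within $\delta_l(A)\|f\|$ of $f\circ AP_{m+l}\in l^1$ for every $l$. Hence
$f\circ A\in l^1$, and by density this holds for all $f\in l^1$. Thus $Bf:=f\circ A$ defines
a bounded operator on $l^1$ with $B^*=A$, and $\delta_l(B)=\delta_l(A)\to0$.
\end{rem}

\end{document}
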